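\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\def\MeV{\nobreak\,\mbox{MeV}}
\def\GeV{\nobreak\,\mbox{GeV}}
\def\beq{\begin{equation}}
\def\enq{\end{equation}}

\begin{document}
\title{Optimal Mass Bounds for Bottomonium-like Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tetraquark $X_b$ near 10.1--10.2 GeV, with the $Z_b(10610)$ as its first
radial excitation, has been proposed as the bottom counterpart of the
$X(3872)$. We prove an optimal comparison theorem that limits both the
quark-mass dependence and the radial spacings of such states, assuming a
flavor-independent potential and an upper bound on the attractive force. In one
channel, the $X(3872)$ implies $M_{X_b}>10.29$ GeV if this force does not exceed
the quarkonium force, $M_{X_b}>10.42$ GeV if it does not exceed the string
tension, and $M_{X_b}>10.48$ GeV if, in addition, there is no barrier. A second
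theorem, whose constant is within 6\% of the best possible, covers coupled
channels. The proposed light state is excluded in all these cases.
\end{abstract}

\section{Introduction}

The charged resonances $Z_b(10610)$ and $Z_b(10650)$, found by the Belle
Collaboration \cite{belle}, lie a few MeV from the $B\bar B^*$ and
$B^*\bar B^*$ thresholds, much as the $X(3872)$ lies at the $D\bar D^*$
threshold. The bottom partner $X_b$ of the $X(3872)$ has not been established.
A search by Belle II in the $\omega\Upsilon(1S)$ mode, between 10.45 and 10.65
GeV, gave no significant signal \cite{belle2}.

Navarra, Nielsen and Richard \cite{nnr} placed the $X_b$ and a charged partner
$X_b^+$ at 10.1--10.2 GeV. They relied on QCD sum rules \cite{matheus}, on
chromomagnetic models and on the similarity of the charm and bottom spectra.
Extending an idea of Maiani, Polosa and Riquer \cite{maiani}, they took the
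charm ground states at 3872 MeV and proposed that the $Z_b(10610)$ is a radial
excitation, with
\beq
M_{Z_b(10610)}-M_{X_b^+}\simeq510\MeV .
\label{conj}
\enq

Later calculations use Born--Oppenheimer potentials
\cite{berwein,braaten,brambilla,alasiri}. The authors of Ref.~\cite{brambilla}
tuned a model potential to the $X(3872)$ and obtained an $X_b$ bound by about 15
MeV. The authors of Ref.~\cite{zhang} included meson exchange and identified
the $X_b$ with the known state at 10513 MeV. A preliminary lattice study of the
isovector channel found a level $403\pm70$ MeV below threshold
\cite{prelovsek1}, although the subsequent analysis reported a single bound
state, which can lie close to threshold \cite{prelovsek2}. Each of these numbers
depends on a chosen form of the interaction.

Results valid for whole classes of potentials are well known for quarkonium
\cite{quigg,bm,richard}. The binding increases with the quark mass, and Bertlmann
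and Martin bounded the rate of increase in terms of the excitation energies of
the same system. For tetraquarks these excitation energies are not established.
To our knowledge, no optimal limit has been given on how far below threshold the
$X_b$ can be.

Here we obtain such a limit from a bound on the force. We identify the potential
that gives the lightest $X_b$, and show that it also gives the largest radial
spacings. The results are theorems about Schr\"odinger Hamiltonians. Flavor
independence and the bound on the force are assumptions, which we do not derive
from QCD.

\section{Molecular States}

We first describe the state by one S-wave channel,
\beq
h_m=-\frac1m\frac{d^2}{dr^2}+V(r),
\label{hm}
\enq
where $m$ is the mass of each heavy constituent. The constituents may be mesons
or diquarks. We denote by $E_1(m;V)\le E_2(m;V)\le\dots$ the min--max levels of
$h_m$ on $C^1$ functions with compact support in $(0,\infty)$. When the bound
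states are exhausted, the remaining $E_n$ equal the bottom of the continuum.

Let $V_0$ be a $C^1$ concave reference potential, with $V_0'>0$,
$V_0(\infty)=\infty$ and $rV_0$ bounded near the origin. The examples are
$\sigma r$ and $-a/r+\sigma r$. Monotonicity and concavity are general properties
of the static quark potential \cite{bachas}. Fix also a ceiling $U\le\infty$. We
call $V$ \emph{admissible} if it is continuous on $(0,\infty)$, bounded below on
$[1,\infty)$, and
\begin{itemize}
\item[(a)] $V-V_0$ is nonincreasing, that is, $V'\le V_0'$ for a smooth $V$;
\item[(b)] if $V(r)\le U$, then $V(s)\le U$ for all $s>r$.
\end{itemize}
Condition (a) limits only the attraction. Repulsive cores, multiple wells and
long tails are allowed. Condition (b) is empty for $U=\infty$. When $U$ is the
meson-pair threshold, it says that there is no barrier above threshold. The
potentials proposed in Refs.~\cite{berwein,braaten} have this shape: they are
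repulsive at short distances, as for a color-octet pair, and reach the threshold
from below.

The extremal potential turns out to be a string that breaks at the ceiling,
\beq
V_*(r)=\min\{V_0(r)+c,\;U\}.
\enq
For each $E<U$ there is exactly one $c$ with $E_1(m;V_*)=E$, and it depends
continuously on $E$.

\medskip\noindent{\bf Theorem 1.} {\it Let $V$ be admissible, let $E<U$ and
$E\le E_1(m;V)$, and choose $c$ so that $E_1(m;V_*)=E$. Then
\beq
E_1(m';V)\ge E_1(m';V_*)\qquad\mbox{for all } m'>m.
\label{t1}
\enq
If $E=E_1(m;V)$, then also
\beq
E_n(m;V)\le E_n(m;V_*)\qquad\mbox{for all } n.
\label{t2}
\enq}

Both inequalities are optimal, because $V_*$ is admissible. For $U=\infty$ they
read
\begin{align}
E_1(m;V)-E_1(m';V)&\le E_1(m;V_0)-E_1(m';V_0),\label{c1}\\
E_n(m;V)-E_1(m;V)&\le E_n(m;V_0)-E_1(m;V_0).\label{c2}
\end{align}
The proof compares the two wave functions at points where their logarithmic
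derivatives are equal. It has four steps.

\medskip\noindent{\it The extremal potential.}
Let $R$ be the radius at which $V_0+c=U$, and put $\gamma=\sqrt{m(U-E)}$. For
$U=\infty$ we set $R=\gamma=\infty$. Let $\varphi>0$ be the normalized ground
state of $V_*$, and define $w=\varphi'/\varphi$ and $z=-w'$. The wave equation
gives
\beq
w^2-z=m(V_*-E)
\label{ric}
\enq
and $(z\varphi^2)'=-mV_*'\varphi^2$. Hence, for $\rho<R$,
\beq
\frac{z(\rho)}{m}=\int_\rho^R V_0'(s)\,\frac{\varphi(s)^2}{\varphi(\rho)^2}\,ds>0 .
\label{z}
\enq
Thus $w$ decreases strictly from $+\infty$ to $-\gamma$ on $(0,R)$, and equals
$-\gamma$ beyond $R$.

A tilde will denote the same quantities for the mass $m'$ and the same $V_*$. The
Wronskian $\tilde\varphi'\varphi-\tilde\varphi\varphi'$ vanishes at $0$ and at
$\infty$, and its derivative is
$[(m'-m)V_*-m'\tilde E+mE]\,\varphi\tilde\varphi$. The bracket is nondecreasing,
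so the Wronskian first decreases and then increases, and is never positive.
Therefore $\tilde\varphi/\varphi$ is nonincreasing, and Eq.~(\ref{z}) gives
\beq
0<\tilde z/m'\le z/m\qquad\mbox{on }(0,R).
\label{zz}
\enq

\medskip\noindent{\it A change of variable.}
Put a Dirichlet wall at $r=\epsilon>0$ and call $E_n^\epsilon$ the levels of
$h_m$ on $(\epsilon,\infty)$. Then $E_n^\epsilon\ge E_n$, and
$E_1^\epsilon\to E_1$ as $\epsilon\to0$. In this step we use only $E<U$ and
$E\le E_1^\epsilon$. Let $u$ solve $h_mu=Eu$ with $u(\epsilon)=0$ and
$u'(\epsilon)=1$. By Sturm's oscillation theorem, $u>0$ on $(\epsilon,\infty)$.
The function $v=u'/u$ satisfies $v'+v^2=m(V-E)$, so that
\[
\chi'^2+m(V-E)\chi^2=(\chi'-v\chi)^2+(v\chi^2)'
\]
for any $\chi$. Integrating from $r>\epsilon$ to infinity, we get
\beq
\int_0^\infty\!\big[\chi'(x)^2+m\,(V(r+x)-E)\,\chi(x)^2\big]dx\ \ge\ -v(r)\,\chi(0)^2 .
\label{jac}
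\enq
This holds first for $\chi$ vanishing at large $x$. It extends by a cutoff to
$\chi$ and $\chi'$ decaying exponentially, since $|V|$ grows at most linearly.

We claim that $v>-\gamma$ on an interval $(\epsilon,r_1)$, and that, if
$r_1<\infty$, then $v=-\gamma$ and $V=U$ on $[r_1,\infty)$. For $U=\infty$ there
is nothing to prove. If $V(r)>U$, then $V>U>E$ on $(\epsilon,r]$ by (b), so $u$
is convex there and $v(r)>0$. If $V(r)\le U$, the choice $\chi=e^{-\gamma x}$ in
Eq.~(\ref{jac}) gives
\[
v(r)\ge-\gamma+m\int_0^\infty\big(U-V(r+x)\big)e^{-2\gamma x}dx ,
\]
and the integrand is nonnegative by (b). So $v(r)\ge-\gamma$, and equality forces
$V=U$ from $r$ on. The equation $v'=\gamma^2-v^2$ then keeps $v$ at $-\gamma$,
which proves the claim.

We can now define a $C^1$ function $\rho(r)\in(0,R)$ on $(\epsilon,r_1)$ by
\beq
w(\rho(r))=v(r).
\label{rho}
\enq
It tends to $0$ as $r\to\epsilon$, and to $R$ as $r\to r_1$ if $r_1$ is finite.
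Subtracting Eq.~(\ref{ric}) from the equation for $v$ gives
\beq
z(\rho)\,(1-\rho')=m\,[V(r)-V_*(\rho)] .
\label{key}
\enq

Suppose that at some point $\rho\le r$ and $V(r)<V_*(\rho)$. By (a) and the
concavity of $V_0$, for all $x\ge0$,
\[
V(r+x)\le V(r)+V_0(r+x)-V_0(r)\le V(r)+V_0(\rho+x)-V_0(\rho)<V_0(\rho+x)+c .
\]
Also $V(r+x)\le U$ by (b). Hence $V(r+x)\le V_*(\rho+x)$, with strict inequality
near $x=0$. Take $\chi(x)=\varphi(\rho+x)$ in Eq.~(\ref{jac}). The left side is
then strictly smaller than
\[
\int_\rho^\infty\big[\varphi'^2+m(V_*-E)\varphi^2\big]ds
=-w(\rho)\varphi(\rho)^2=-v(r)\chi(0)^2 ,
\]
which is a contradiction. By Eq.~(\ref{key}), therefore, $\rho'\le1$ wherever
$\rho\le r$. Since $r-\rho$ starts from the value $\epsilon>0$, it can never
decrease, and
\beq
\rho'\le1,\qquad r-\rho\ge\epsilon
\label{contr}
\enq
throughout $(\epsilon,r_1)$. For $r\ge r_1$ we put $\rho=R+r-r_1$, which
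preserves Eqs.~(\ref{rho}) and (\ref{contr}).

\medskip\noindent{\it The mass dependence.}
Let $\omega(r)=\tilde w(\rho(r))$. This function is continuous. It is locally
Lipschitz, because $\omega'=(\tilde z/z)v'$ before $r_1$ and $\omega$ is constant
afterwards. On $(\epsilon,r_1)$, Eqs.~(\ref{ric}), (\ref{zz}), (\ref{key}) and
(\ref{contr}) give
\[
\frac{\omega'+\omega^2}{m'}
=V_*(\rho)-\tilde E+\frac{\tilde z}{m'}(1-\rho')
\le V_*(\rho)-\tilde E+\frac{z}{m}(1-\rho')=V(r)-\tilde E .
\]
Beyond $r_1$ both ends of this chain equal $U-\tilde E$. For $\chi$ with compact
support in $(\epsilon,\infty)$ we conclude that
\[
\int\big[\chi'^2+m'(V-\tilde E)\chi^2\big]dr\ge\int(\chi'-\omega\chi)^2dr\ge0 .
\]
As $\epsilon$ is arbitrary, this proves Eq.~(\ref{t1}).

\medskip\noindent{\it The excited levels.}
Apply the second step with $E=E_1^\epsilon$, which is below $U$ for small
$\epsilon$, and with the corresponding $V_*$. If $E_1^\epsilon$ is the bottom of
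the continuum, all $E_n^\epsilon$ equal $E$, and $E_n^\epsilon\le E_n(m;V_*)$
is trivial. Otherwise $u$ is the ground state, and we normalize it.

Fix $r$ and write $\rho=\rho(r)$. Since $w$ is nonincreasing, Eq.~(\ref{contr})
gives $v(r+x)\ge w(\rho+x)$ for $x\ge0$, and $v(r+x)\le w(\rho+x)$ for
$-\rho<x\le0$. Integration from $x=0$ yields, for either sign of $x$,
\[
u(r+x)^2\ge k\,\varphi(\rho+x)^2,\qquad k=u(r)^2/\varphi(\rho)^2 .
\]
Define $F(r)=\int_\epsilon^ru^2$ and $G(\rho)=\int_0^\rho\varphi^2$, and write
$s=F(r)$, $t=G(\rho)$. The last inequality implies $s\ge kt$ and
$1-s\ge k(1-t)$. The function $I=\varphi^2\circ G^{-1}$ is positive on $(0,1)$,
and it is concave because $I'=2w\circ G^{-1}$. Therefore
\[
I(s)\ge\min\Big\{\frac st,\frac{1-s}{1-t}\Big\}\,I(t)\ge k\,I(t)=u(r)^2 .
\]
So the map $\theta=G^{-1}\circ F$, which carries the density $u^2$ to the density
$\varphi^2$, has $0<\theta'=u^2/I(F)\le1$.

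We finish with the contraction principle of Milman \cite{milman}, which here
takes one line. For a $C^1$ function $g$ with compact support, the functions
$f=u\,(g\circ\theta)$ and $\varphi g$ have the same norm, and
\[
\langle f,(h_m-E)f\rangle=\frac1m\int u^2g'(\theta)^2\theta'^2dr
\le\frac1m\int\varphi^2g'^2d\rho .
\]
The right side is the expectation value of $-m^{-1}d^2/d\rho^2+V_*-E$ in
$\varphi g$. By the min--max principle, $E_n(m;V)\le E_n^\epsilon\le E_n(m;V_*)$.
Letting $\epsilon\to0$ gives Eq.~(\ref{t2}) and completes the proof.

The closest result that we know is the bound of Benguria and Linde
\cite{benguria} on the second eigenvalue of a Schr\"odinger operator, obtained by
rearrangement under different hypotheses. The new ingredient here is
Eq.~(\ref{contr}), which turns a bound on the force into a contraction.

\section{Tetraquark States}

A tetraquark need not reduce to one channel. In Refs.~\cite{brambilla,alasiri}
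the $X(3872)$ lives in coupled $\Sigma_g^+$ and $\Pi_g$ potentials, which mix S
and D waves. In string models \cite{vijande} the light quarks are dynamical. Both
situations are described by
\beq
H(m)=\frac{\mathbf p_1^2+\mathbf p_2^2}{2m}+\sum_{j=3}^{N}\frac{\mathbf p_j^2}{2m_j}
+\frac{\kappa}{|\mathbf x_1-\mathbf x_2|}+W,\qquad\kappa\ge0,
\enq
with the center of mass removed. The interaction $W$ is a Hermitian matrix of any
finite size, depending on the relative positions but not on $m$. We assume that
it is Lipschitz and bounded below, and that the force on each heavy quark obeys
\beq
\sum_{i=1}^3\Big(\frac{\partial W}{\partial x_{j,i}}\Big)^2\le\sigma^2,
\qquad j=1,2,
\label{force}
\enq
as a matrix inequality. A string network of minimal length satisfies this
condition, since moving one end by a distance $\ell$ changes the length by at
most $\ell$. Let $E(m)$ be the bottom of the spectrum and $M_L$ the total mass of
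the light constituents. The Born--Oppenheimer case is $N=2$, $M_L=0$.

\medskip\noindent{\bf Theorem 2.} {\it For $m'>m$, with $\xi=M_L/(2m+M_L)$,
\beq
E(m)-E(m')\le3\Big(\frac34\Big)^{2/3}(1+\xi)^{2/3}\,\sigma^{2/3}
\big(m^{-1/3}-m'^{-1/3}\big).
\label{t3}
\enq}

For $M_L=0$ the constant is $2.476$. The example $W=\sigma r$, $\kappa=0$ gives
$2.338$, so the constant is within 6\% of the best possible.

The proof combines the standard dipole and force sum rules \cite{quigg,bm}. We
first regularize the problem with a small parameter $\eta$. We average $W$ over a
range $\eta$ with a smooth positive weight, which preserves Eq.~(\ref{force}). We
replace $\kappa/r$ by $\kappa/\sqrt{r^2+\eta^2}$, whose Laplacian is nonpositive,
and we add $\eta\sum_{j<l}|\mathbf x_j-\mathbf x_l|^2$. There is then a smooth,
rapidly decreasing, normalized ground state $\psi$, with energy $E_\eta$.

One has $E_\eta\to E$ as $\eta\to0$. Indeed, $W$ is approximated uniformly, the
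change in the Coulomb term tends to zero in $L^2$ of the relative coordinate, and
the added term is positive and tends to zero on functions of compact support.

Let $\mathbf y$ be the position of quark 1 relative to the center of mass of the
other constituents. The associated reduced mass is $\mu=m(1+\xi)/2$. Write
$\partial_i=\partial/\partial x_{1,i}$ and $K^2=\sum_i\|\partial_i\psi\|^2$. If
${\cal V}$ is the total potential, then
\[
(H-E_\eta)\,y_i\psi=-\mu^{-1}\partial_i\psi,\qquad
(H-E_\eta)\,\partial_i\psi=-(\partial_i{\cal V})\psi .
\]
Taking the expectation value of $H-E_\eta\ge0$ in the three states
$(\partial_i+ty_i)\psi$ and summing, we find for every real $t$
\[
A-\frac{2t}{\mu}K^2+\frac{3t^2}{2\mu}\ge0,\qquad
A=-\sum_i{\rm Re}\,\langle\partial_i\psi,(\partial_i{\cal V})\psi\rangle .
\]
Hence $K^4\le3\mu A/2$. After an integration by parts, the scalar terms of
${\cal V}$ contribute half the expectation value of their Laplacian to $A$, which
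is at most $3(N-1)\eta$. By the Schwarz inequality and Eq.~(\ref{force}), $W$
contributes at most $\sigma K$. Therefore
\[
K^2\le(3\mu\sigma/2)^{2/3}+o(1)
\]
as $\eta\to0$, uniformly on compact ranges of the mass. The same holds for
quark 2.

The energy $E_\eta$ is concave in $1/m$, hence absolutely continuous. The
Feynman--Hellmann theorem gives, almost everywhere,
\[
-\frac{dE_\eta}{dm}=\frac{\langle\mathbf p_1^2+\mathbf p_2^2\rangle}{2m^2}
\le\Big[\frac34(1+\xi)\sigma\Big]^{2/3}m^{-4/3}+o(1).
\]
Since $\xi$ decreases with the mass, integration from $m$ to $m'$ and the limit
$\eta\to0$ prove Eq.~(\ref{t3}).

The meson hyperfine splitting $\delta_Q$ can be added to the Born--Oppenheimer
Hamiltonian without using perturbation theory. It shifts the
pseudoscalar--pseudoscalar, pseudoscalar--vector and vector--vector channels by
$-3\delta_Q/2$, $-\delta_Q/2$ and $\delta_Q/2$. The first channel cannot have
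$J^P=1^+$. If $E(m)$ is measured from the spin-averaged threshold, every $1^+$
bottom level therefore lies at or above $M_B+M_{B^*}+E(m_b)$.

For charm, we assume that the lowest multiplet of $H(m_c)$ contains a state with
the quantum numbers considered, as in Refs.~\cite{brambilla,alasiri}. Let $P\le1$
be its $D^*\bar D^*$ probability, which for $1^{++}$ comes only from the D wave.
Used as a trial function, this state shows that the lowest charm level is at most
$M_D+M_{D^*}+E(m_c)+P\delta_c$. The binding energies $B_Q$, counted from the
pseudoscalar--vector thresholds, thus satisfy
\beq
B_b\le B_c+P\delta_c+E(m_c)-E(m_b).
\label{spin}
\enq

\section{An $X_b$ at 10.2 GeV. Is there room for it?}

As in Ref.~\cite{brambilla}, we use the spin-averaged meson masses $m_c=1.973$
GeV and $m_b=5.313$ GeV, and the lattice string tension $\sigma=0.198\GeV^2$. The
energy scales $e_Q=(\sigma^2/m_Q)^{1/3}$ are
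\[
e_c=270.9\MeV,\qquad e_b=194.7\MeV .
\]
The isospin-averaged thresholds are $M_D+M_{D^*}=3875.8$ MeV and
$M_B+M_{B^*}=10604.4$ MeV, and $\delta_c=141$ MeV, $\delta_b=45$ MeV \cite{pdg}.
In the one-channel case, $V$ is measured from these thresholds.

The only input on the exotic charm spectrum is that the tetraquark potential has
no level below the $X(3872)$, that is, $B_c\le4.2$ MeV. This is part of the
proposal of Ref.~\cite{nnr} itself, for both the neutral and the charged states.

Let us first take for $V_0$ any reference potential such that
$2m_Q+E_1(m_Q;V_0)$ reproduces the spin-averaged $1S$ quarkonium masses, 3068.7
and 9445.0 MeV. Equation~(\ref{c1}) then becomes a relation among measured
quantities, in which the shape of $V_0$ no longer appears:
\beq
M_{X_b}-M_{X(3872)}\ \ge\ \overline M_{b\bar b}(1S)-\overline M_{c\bar c}(1S)
+\tfrac12(\delta_c-\delta_b)=6424\MeV .
\label{mass}
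\enq
If the hyperfine term is dropped, one gets $M_{X_b}\ge10248$ MeV. The analogy
with the $X(3872)-\chi_{c1}$ splitting drawn in Ref.~\cite{nnr} leads to almost
the same number. It therefore corresponds to the extreme case of a tetraquark
bound as strongly as a color-singlet $Q\bar Q$ pair.

Since the heavy pair repels at short distances, $V_0=\sigma r$ is a more natural
reference. For instance, the slope of the short-distance $\Pi_g$ parametrization
of Ref.~\cite{brambilla} never exceeds $0.15\GeV^2$. The first two levels of
$\sigma r$ are $2.338\,e_Q$ and $4.088\,e_Q$, so Eqs.~(\ref{c1}) and (\ref{c2})
give
\beq
B_b\le B_c+178\MeV,\qquad E_2(m_b;V)-E_1(m_b;V)\le341\MeV .
\label{lin}
\enq
The second inequality uses no information from charm, and it already contradicts
Eq.~(\ref{conj}). The first shows that an $X_b$ at 10.2 GeV would need a force
exceeding three times the string tension somewhere.

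If there is also no barrier, Theorem 1 applies with $U=0$. Let $d(\beta)$ be the
depth for which $-d^2/dx^2+\min(x-d,0)$ has its ground state at $-\beta$. It is
an increasing function, given by the smallest root $d>\beta$ of
\[
f(\beta-d)\big[g'(\beta)+\sqrt\beta\,g(\beta)\big]
=g(\beta-d)\big[f'(\beta)+\sqrt\beta\,f(\beta)\big].
\]
Here $f=1+y^3/6+y^6/180+\dots$ and $g=y+y^4/12+y^7/504+\dots$ are the power-series
solutions of the Airy equation. Equation~(\ref{t1}) states that
\beq
e_b\,d(B_b/e_b)\le e_c\,d(B_c/e_c).
\label{broken}
\enq
Summing the series gives $d(1/64)=2.096$ and $d(0.61)=2.924$. Since $B_c<e_c/64$
and $2.096\,e_c=568\MeV<2.924\,e_b=569\MeV$, we obtain $B_b<0.61\,e_b=119$ MeV.
For a charm level exactly at threshold, $d(0)=1.986$ and $d(0.464)=2.763$ give
the limit 90 MeV.

For coupled channels, Eqs.~(\ref{t3}) and (\ref{spin}) give
$B_b\le B_c+(189+141P)$ MeV. Even $P=1$ leaves the $X_b$ above 10.27 GeV. The
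results are collected in Table~\ref{tab}.

\begin{table}[h]
\caption{\label{tab}Limits on the lowest $1^+$ hidden-bottom tetraquark, when no
charm level lies below the $X(3872)$. The first three rows come from optimal
inequalities. The masses are rounded down.}
\begin{center}
\begin{tabular}{lcc}
\hline
Assumption & Largest $B_b$ (MeV) & Smallest mass (GeV)\\
\hline
One channel, force $\le$ quarkonium force & 308 & 10.29\\
One channel, force $\le\sigma$ & 182 & 10.42\\
One channel, force $\le\sigma$, no barrier & 119 & 10.48\\
Coupled channels, Eq.~(\ref{force}) & $193+141P$ & $10.41-0.14P$\\
\hline
\end{tabular}
\end{center}
\end{table}

Isoscalar states also mix with ordinary quarkonium, through a coupling of norm
$g_0\simeq50$ MeV \cite{brambilla}. By the min--max principle this moves each
bottom level by at most $g_0$. In the charm sector, let $q$ and $t$ be the lowest
unmixed quarkonium and tetraquark levels, with $q\le M_{\chi_{c1}(1P)}+g_0$, and
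let the $X(3872)$ be the second $1^{++}$ level. The variational principle on the
two unmixed states gives $(M_X-q)(M_X-t)\le g_0^2$, so $t$ is at most 8 MeV below
$M_X$. The second and fourth rows of the table, understood as limits on a level
additional to the $\chi_{b1}(nP)$, then drop by at most 58 MeV. They still
exclude 10.2 GeV.

The predictions of Refs.~\cite{brambilla,zhang} respect all the limits in the
table. The binding of 91 MeV proposed in Ref.~\cite{zhang} is, however, close to
the most that one channel without a barrier can give. The deep level of
Ref.~\cite{prelovsek1} came from a fitted potential that is steeper than the
Cornell potential near 0.2 fm, and so violates (a). A lattice determination of the
slope of the tetraquark potentials would thus test our main assumption directly.

\section{Conclusions}

We have shown that, at a given ground-state energy and under a concave bound on
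the force, the broken string maximizes both the gain in binding with the quark
mass and all the radial spacings. This replaces the analogy between charm and
bottom mass differences by optimal inequalities. A nearly optimal version holds
for coupled channels and for few-body string models.

Within these classes of Hamiltonians there is no $X_b$ at 10.1--10.2 GeV, and the
$Z_b(10610)$ is not a radial excitation of such a state. For one channel with no
barrier and a force bounded by the string tension, a bound $X_b$ must lie between
10.48 GeV and the $B\bar B^*$ threshold. We have not treated decays into
quarkonium plus light mesons, or $1/m_Q$ corrections to the potentials other than
the meson hyperfine splitting. A lighter state would require these effects, or
the force itself, to be much larger than assumed here.

\end{document}
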